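\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
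\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}

\title{Stable algorithms cannot find collisions in oscillating neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-layer neural network with a Gaussian weight matrix compresses $n$ bits to $m=\alpha n$ bits. Benedetti et al.\ proposed such networks, with an oscillating activation, as collision-resistant hash functions. They proved a lower bound against online algorithms for one randomized activation, and left low-degree, message-passing and quantum algorithms open.

We prove collision resistance against all stable algorithms and all online algorithms, for every step activation that changes sign often enough. If sign changes occur within distance $\delta$ of every point of a window of radius about $\sqrt{2/(\pi\alpha)}$, and $\alpha\ge C\delta^2\log(1/\delta)$, then these algorithms find an extensive collision with probability $o(1)$. The condition does not involve the distance between the colliding inputs, which may be an arbitrarily small constant fraction of $n$. The result covers message passing and polynomials of degree $o(n)$. A polynomial-time algorithm matches the condition on $\delta$ up to a logarithmic factor, and matches the radius of the window as $\alpha\to0$.

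For the square wave with $\delta\le1/(\sqrt n\log n)$ we remove all restrictions on the algorithm and on the distance. Under the Learning With Errors assumption, this network is collision resistant against every polynomial-time algorithm, classical or quantum.
\end{abstract}

\section{Introduction}

A binary perceptron applies an activation function to $m$ random linear forms of a vector $x\in\{\pm1\}^n$. The problem of inverting this map has been studied since the work of Gardner and Derrida \cite{GD88} and of Krauth and M\'ezard \cite{KM89}. If $m<n$, the map cannot be injective. Benedetti, Bogdanov, Malatesta, M\'ezard, Perrupato, Rosen, Schwartzbach and Zecchina \cite{BBM25,BBM26} asked whether it can nevertheless be hard to exhibit two inputs with the same image. In that case one layer of a random neural network would be a collision-resistant hash function.

Lower bounds for inversion do not answer this question. A collision finder chooses both inputs, and therefore chooses the output as well. There is no fixed list of constraints that either input has to satisfy.

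\subsection{Perceptron hash functions}

Let $G\in\R^{m\times n}$ have i.i.d.\ standard Gaussian entries. The \emph{fields} of $x$ are the entries of $h(x)=Gx/\sqrt n$. To let the activation vary between neurons, we give them i.i.d.\ \emph{marks} $\btheta=(\theta_1,\dots,\theta_m)$, independent of $G$, with law $\vartheta$ on a compact metric space $\Theta$. For an activation $\varphi:\Theta\times\R\to\{\pm1\}$, the network is
\[
f(x)=\big(\varphi(\theta_a,h_a(x))\big)_{a\le m},\qquad x\in\{\pm1\}^n.
\]
An algorithm is given $(\btheta,G)$ and seeks a \emph{collision}, that is, $x\ne y$ with $f(x)=f(y)$. We call a pair \emph{$r$-separated} if its Hamming distance satisfies $rn\le\dH(x,y)\le(1-r)n$. Collisions that are $r$-separated for a constant $r>0$ are called \emph{extensive}. Except in Theorems~\ref{thm:easy} and~\ref{thm:lwe}, we fix $\varphi$ and $\vartheta$ and let $n\to\infty$ with $m/n\to\alpha\in(0,1]$.

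\paragraph{The square wave.}
The candidate of \cite{BBM25} has no marks and uses $\varphi(h)=\sign\sin(\pi h/\delta)$, which changes sign at the multiples of $\delta$. That paper conjectures that extensive collisions are hard to find above a density threshold, which is below $1$ for suitable parameters. The evidence consists of experiments and a first-moment calculation of an overlap gap, under a symmetry ansatz that is verified in a special case. For each $\delta>0$, the thresholds computed there diverge as the separation tends to $0$. The authors therefore precompose the network with an error-correcting code of sufficiently large distance.

\paragraph{Random thresholds.}
The candidate of \cite{BBM26} takes $\theta=(\theta^1,\dots,\theta^K)$ uniform in $[-\kappa,\kappa]^K$ and $\varphi(\theta,h)=\prod_{j}\sign(h-\theta^j)$. For small $\alpha$ and $\kappa\le c/\sqrt\alpha$, that paper finds collisions by pushing all fields above $\kappa$. In the other direction, it proves that online algorithms cannot find collisions of a suitable separation when $K$ is odd and $\kappa\sqrt\alpha$ and $K/\kappa$ are large in terms of $\alpha$. The lower bound required of $K/\kappa$ contains a factor exponential in $1/\alpha$, and grows as the separation decreases. Lower bounds for low-degree, message-passing and quantum algorithms are stated there as open.

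\subsection{Main results: hardness of finding collisions}

We obtain three results.
\begin{itemize}
\item If the activation changes sign at spacing $c\sqrt{\alpha/\log(2/\alpha)}$ throughout the relevant window, then stable and online algorithms cannot find extensive collisions of any separation (Theorem~\ref{thm:main}). This applies to both candidates.
\item If instead it is constant on an interval of length $C\sqrt{\alpha\log(1/\alpha)}$ in the window, then extensive collisions can be found in polynomial time (Theorem~\ref{thm:easy}).
\item At high frequency the square wave is a collision-resistant hash function in the cryptographic sense, assuming the hardness of Learning With Errors (Theorem~\ref{thm:lwe}).
\end{itemize}
The conjectures of \cite{BBM25,BBM26} concern all polynomial-time algorithms at constant frequency. We do not prove them in that form: the first result restricts the algorithm and the third restricts the frequency.

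\begin{definition}[Step activation]
We call $\varphi$ a \emph{step activation} if it is Borel and there is a closed set $B\subseteq\Theta\times\R$ with the following properties. The function $\varphi$ is locally constant off $B$. For $\vartheta$-almost every $\theta$, the distances between distinct points of $B_\theta=\{h:(\theta,h)\in B\}$ have a positive infimum, and $\varphi(\theta,\cdot)$ changes sign at each point of $B_\theta$. These points are the \emph{jumps}.
\end{definition}

Both candidates are step activations. We regard a pair $(x,y)$ as an array $w\in\cX^n$ over the alphabet $\cX=\{\pm1\}^2$. For any finite alphabet, $\dH(w,w')$ counts the indices $i$ with $w_i\ne w_i'$. An \emph{algorithm} is a sequence of Markov kernels $\cA_n(\cdot\mid\btheta,G)$ with values in $\cX^n$. Its running time is not restricted. For an independent copy $\widehat G$ of $G$, set
\begin{equation}\label{eq:noise}
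G'=e^{-1/n}G+\sqrt{1-e^{-2/n}}\,\widehat G.
\end{equation}

\begin{definition}[Stable and online algorithms]\label{def:stable}
An algorithm is \emph{stable} if there are random $w,w'$ whose conditional laws given $(\btheta,G,G')$ are $\cA_n(\cdot\mid\btheta,G)$ and $\cA_n(\cdot\mid\btheta,G')$, and which satisfy $\E\,\dH(w,w')=o(n)$. It is \emph{online} if each output symbol $w_i$ is a function of $\btheta$, an independent random seed, and the first $i$ columns of $G$.
\end{definition}

Stability refers only to the law of the output and needs no shared seed, so it makes sense for quantum algorithms too.

\subsubsection{Stable and online algorithms fail at every separation}

Put $L_\alpha=\sqrt{2/(\pi\alpha)}+2$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/12]$ there is $C=C(\eps)$ with the following property. Let $\alpha\in(0,1]$, $\delta\in(0,1/10]$ and $L=(1+4\eps)L_\alpha$. Let $\varphi$ be a step activation, and suppose that
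\begin{equation}\label{eq:hyp}
\vartheta\big\{\theta:\ \dist(h,B_\theta)\le\delta\text{ for all }h\in[-L,L]\big\}\ge1-\eps,
\qquad \alpha\ge C\delta^2\log(1/\delta).
\end{equation}
Then for every $r\in(0,1/2)$ there are $\gamma,c>0$ for which the following holds. Say that an algorithm \emph{succeeds} if its output is within Hamming distance $\gamma n$ of an $r$-separated pair $(x,y)$ with $\dH(f(x),f(y))\le\gamma m$. Then every stable algorithm succeeds with probability $o(1)$, and every online algorithm succeeds with probability at most $e^{-cn}$ for large $n$.
\end{theorem}

\begin{corollary}[The two candidates]\label{cor:models}
Let $\alpha\in(0,1]$. The conclusion of Theorem~\ref{thm:main} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The square wave, if $\delta\le1/10$ and $\alpha\ge C\delta^2\log(1/\delta)$ for an absolute constant $C$.
\item[(b)] Random thresholds, with $K$ of either parity, if for some $\eps\in(0,1/12]$
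\[
\kappa\ge(1+4\eps)L_\alpha\qquad\text{and}\qquad K/\kappa\ge C'(\eps)\,\alpha^{-1/2}\log^{3/2}(2/\alpha).
\]
\end{enumerate}
\end{corollary}

\begin{remark}[Independence of the separation]
Condition \eqref{eq:hyp} does not involve $r$. So the density above which stable algorithms fail does not diverge as $r\to0$, although the overlap gap thresholds computed in \cite{BBM25} do. In their construction one may therefore use a code whose relative distances lie in $[r,1-r]$ for an arbitrarily small $r$. Such codes exist with rate arbitrarily close to $1$. Part (b) also improves the online bound of \cite{BBM26}, from exponential to polynomial dependence on $1/\alpha$.
\end{remark}

\subsubsection{Low-degree consequence}

\begin{corollary}\label{cor:ld}
In the setting of Theorem~\ref{thm:main}, let $P_n:\R^{m\times n}\to\R^{2n}$ be a map that may depend on $\btheta$ and on an independent seed. Assume one of the following.
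\begin{enumerate}
\item[(i)] $P_n$ is a polynomial of degree $o(n)$ and $\E\|P_n(G)\|_2^2=O(n)$.
\item[(ii)] $P_n$ is $o(\sqrt n)$-Lipschitz for the Euclidean norms.
\item[(iii)] $\|P_n(G)-P_n(G')\|_2/\sqrt n\to0$ in probability.
\end{enumerate}
Then with probability $1-o(1)$ no $r$-separated collision lies within Euclidean distance $\gamma\sqrt n/2$ of $P_n(G)$.
\end{corollary}

Case (iii) includes approximate message passing with Lipschitz nonlinearities and a bounded number of iterations. Indeed, its output changes by $O(\|G-G'\|_{\op})$ when both matrices have operator norm $O(\sqrt n)$.

\subsubsection{A long flat piece makes collisions easy}

\begin{theorem}\label{thm:easy}
There is an absolute constant $C$ with the following property. Fix $\eps\in(0,1)$, and let $m\to\infty$ with $\alpha:=m/n\le\eps^2/200$. Let $c_1,\dots,c_m$ be independent of $G$, with $|c_a|\le(1-\eps)\sqrt{2/(\pi\alpha)}$. A randomized polynomial-time algorithm finds, with probability $1-o(1)$, an $(\eps/4)$-separated pair $(x,y)$ such that
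\[
|h_a(x)-c_a|,\ |h_a(y)-c_a|\le C\sqrt{\alpha\log(1/\alpha)}\qquad\text{for all }a\le m.
\]
This pair is a collision if each $\varphi(\theta_a,\cdot)$ is constant on the corresponding interval around $c_a$.
\end{theorem}

\begin{remark}[Tightness]
Let $\alpha$ be small. The square wave is easy for $\delta\gtrsim\sqrt{\alpha\log(1/\alpha)}$, and it is hard for stable algorithms for $\delta\lesssim\sqrt{\alpha/\log(1/\alpha)}$. Random thresholds are easy for $\kappa\le(1-2\eps)\sqrt{2/(\pi\alpha)}$, so the constant $\sqrt{2/\pi}$ is the same on both sides. They are also easy for $K\lesssim1/(\alpha\sqrt{\log(1/\alpha)})$, since every neuron then has a long flat piece in the window. Thus for $\kappa$ of order $\alpha^{-1/2}$ and above the critical value, the two bounds on $K$ are both $1/\alpha$ up to logarithmic factors.
\end{remark}

\subsubsection{All efficient algorithms fail at high frequency}

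A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. Below, ``efficient'' means either classical or quantum polynomial time, with the same choice in the assumption and in the theorem.

\begin{definition}[The LWE assumption]
Let $n^{\Omega(1)}\le\ell\le n$, let $q\in[n^3,2n^3]$ be prime, and let $\chi$ be the law of an $\mathcal N(0,\ell)$ variable rounded to the nearest integer. Let $R\in\Z_q^{n\times\ell}$, $u\in\Z_q^\ell$ and $b\in\Z_q^n$ be uniform and let $\xi\sim\chi^n$, all independent. The assumption is that every efficient algorithm has negligible advantage in distinguishing $(R,Ru+\xi)$ from $(R,b)$.
\end{definition}

Regev \cite{Reg09} derived this assumption from the quantum worst-case hardness of approximating the lattice problems GapSVP or SIVP within polynomial factors.

\begin{theorem}\label{thm:lwe}
Assume LWE. Fix $c>0$, and let $n^c\le m\le n$ and $n^{-O(1)}\le\delta\le1/(\sqrt n\log n)$. For the square wave network, every efficient algorithm finds $x\ne y$ with $f(x)=f(y)$ with negligible probability.
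\end{theorem}

No separation is assumed here, so no error-correcting code is needed. Real numbers are represented with polynomially many bits. This is harmless: by a union bound over the inputs, rounding $G$ to $n^2$ bits changes the function $f$ only with negligible probability.

\subsection{Related work}

\subsubsection{Stable algorithms and overlap gaps}
The overlap gap property originates in \cite{GS17}. It was applied to low-degree polynomials in \cite{GJW24}, and to the symmetric perceptron in \cite{GKPX22}, where a threshold of the same form as in \eqref{eq:hyp} appears. Our proof of Proposition~\ref{prop:smooth} uses the ladder construction of Wein \cite{Wei22}, in a form close to that of Bresler and Huang \cite{BH21}. From Huang and Sellke \cite{HS25} we take the use of reversibility to reach degree $o(n)$ and success probability $o(1)$. Stability of the output law in a transport distance was used for sampling in \cite{EMS22}.

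Huang, Sellke and Sun \cite{HSS26} determine exactly which laws of the fields of one vector are attainable by Lipschitz algorithms. Proposition~\ref{prop:smooth} is only a necessary condition, but it is explicit, and it applies to pairs and to all stable algorithms. Our last step uses the fact that a small Gaussian perturbation breaks a nearly tight constraint with substantial probability. Gong, Huang, Li and Sellke \cite{GHLS26} use this fragility to show that stable algorithms cannot reliably find isolated perceptron solutions.

\subsubsection{Lattice-based hardness}
Ajtai's hash function \cite{Ajt96} outputs an entire vector $Wx\bmod q$. The square wave keeps one bit of each entry, as in Learning With Rounding \cite{BPR12}, so a collision does not directly give a short vector. Lattice assumptions have been used to show that it is hard to make $Gx$ very small \cite{VV25,BRVV25}, but a collision need not make any field small. Our reduction uses the lossy matrices of \cite{GKPV10,AKPW13}.

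\subsection{Technical overview}

\paragraph{Fields are smooth in some direction.}
Let $\nu$ be the empirical law of the points $(h_a(x),h_a(y))$. Consider a stable algorithm whose output moves on a $\sigma^2$ fraction of the coordinates as $G$ is resampled. The move adds fresh Gaussian noise of size $\sigma$ to the fields, and the algorithm has only $O(\sigma^2\log(1/\sigma)n)$ bits of choice with which to counter it. We deduce that $\nu$ behaves like a measure smoothed at scale $\sigma$, up to an error $O(\sigma^2\log(1/\sigma)/\alpha)$. The smoothing may act in only one of the directions $(1,0)$, $(0,1)$, $(1,\pm1)$. The algorithm chooses the direction, and may choose differently at different scales.

\paragraph{One direction is enough.}
Smoothing at scale $\delta$ gives no contradiction when $x$ and $y$ are close, because their fields can move together. We therefore pass to a much smaller scale $\sigma$. By induction over scales, starting from $\delta$, a fraction $\gtrsim\sigma^{9/8}$ of the fields of $x$ lie within $\sigma$ of a jump. This step involves $x$ alone, which is why $r$ does not enter \eqref{eq:hyp}. When such a field crosses its jump, the collision survives only if the field of $y$ crosses a jump at nearly the same moment. Smoothing applied to $x-y$ and $x+y$ bounds the fraction of these coincidences by about $\sigma^{7/6}$. The remaining neurons produce a fraction $\gtrsim\sigma^{39/20}$ of disagreements, which exceeds the error term.

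\paragraph{The reduction from LWE.}
At high frequency the network is the top bit of $Wx\bmod q$ for a nearly uniform $W$. Under LWE we may replace $W$ by $RV+E$, where $V$ has few rows and $E$ is small. Away from the jumps the output then depends only on $Vx$. The top bits of $Ru$ distinguish all nonzero $u$, so a collision yields a short vector in the kernel of $V$.

\subsection{Organization}
Section~\ref{sec:prelim} records three standard facts and deduces Corollary~\ref{cor:ld}. Section~\ref{sec:laws} proves the smoothing inequality and two consequences. Section~\ref{sec:proofs} proves the three theorems, and Section~\ref{sec:discussion} lists open problems.

\subsection{Notations}
Logarithms are natural, $Z$ is a standard Gaussian variable, and $\|\cdot\|_F$ is the Frobenius norm. A subset of $\R$ is \emph{$g$-spaced} if its distinct points are at distance at least $g$. We write $\dBL$ for the bounded Lipschitz distance, which metrizes weak convergence of probability measures.

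\subsection{Preliminaries: Gaussian bounds, reversible chains and low-degree stability}\label{sec:prelim}

\begin{lemma}\label{lem:gauss}
With probability $1-e^{-\Omega(n)}$, we have $\|G\|_{\op}\le3\sqrt n$ and $\|h(x)\|_1\le L_\alpha m$ for all $x\in\{\pm1\}^n$.
\end{lemma}

\begin{proof}
The first bound is standard. For the second, $\max_x\|Gx\|_1=\max_{s\in\{\pm1\}^m}\|G^\top s\|_1$. Each $\|G^\top s\|_1$ has mean $n\sqrt{2m/\pi}$ and is $\sqrt{nm}$-Lipschitz in $G$. It therefore exceeds its mean by $\frac32m\sqrt n$ with probability at most $e^{-9m/8}$. Take a union bound over $s$.
\end{proof}

\begin{lemma}[cf.\ \cite{HS25}]\label{lem:chain}
Let $(\xi_t)$ be a stationary reversible Markov chain. Let $\Gamma$ be a set of states of probability $p>0$, and let $\cR\subseteq\Gamma\times\Gamma$ be symmetric. For even $T$,
\[
\P\big[(\xi_t,\xi_{t+1})\in\cR\text{ for }0\le t<T\big]\ge p\,\big(\P[(\xi_0,\xi_1)\in\cR]/p\big)^T.
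\]
\end{lemma}

\begin{proof}
The transition kernel restricted to $\cR$ defines a self-adjoint operator $Q$, and the left side is $\langle\ind_\Gamma,Q^T\ind_\Gamma\rangle$. Apply Jensen's inequality to the spectral measure of the unit vector $\ind_\Gamma/\sqrt p$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $P_n$ be as in Corollary~\ref{cor:ld}, and let $Y$ be independent and uniform in $[-1,1]^{2n}$. The algorithm with output $\sign(P_n(G)-Y)$ is stable.
\end{lemma}

\begin{proof}
Let $P_{n,j}$ be the part of Hermite degree $j$. In cases (i) and (ii),
\[
\E\|P_n(G)-P_n(G')\|_2^2=2\sum_{j\ge1}(1-e^{-j/n})\E\|P_{n,j}\|_2^2\le\frac2n\sum_{j\ge1}j\,\E\|P_{n,j}\|_2^2=\frac2n\,\E\|\nabla P_n\|_F^2 .
\]
This is $o(n)$ in case (i) by the degree bound, and in case (ii) because the Jacobian has rank at most $2n$. So (iii) holds in every case. Use the same $Y$ in both runs. Averaged over $Y$, the number of differing signs is at most $\frac12\|P_n(G)-P_n(G')\|_1$, which is $o(n)$ in probability. Since $\dH\le n$, stability follows.
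\end{proof}

To deduce Corollary~\ref{cor:ld}, suppose that $P_n(G)$ is within $\gamma\sqrt n/2$ of an $r$-separated collision. The rounded output then differs from that collision in at most $\gamma n/2$ places on average over $Y$, so it succeeds with conditional probability at least $1/2$. Now apply Theorem~\ref{thm:main}.

\section{Properties of accessible laws}\label{sec:laws}

We work in dimension $d\in\{1,2\}$, with alphabets and sets of directions
\[
\cX_1=\{-1,0,1\},\quad\cV_1=\{1\};\qquad\cX_2=\{\pm1\}^2,\quad\cV_2=\{(1,0),(0,1),(1,1),(1,-1)\}.
\]
Every element of $\cX_d$, and every difference of two elements, is a multiple of a vector in $\cV_d$. View $w\in\cX_d^n$ as an $n\times d$ matrix, so that $h(w)=Gw/\sqrt n$ has rows $h_a(w)\in\R^d$. The \emph{profile} of $w$ is the pair of probability measures
\[
S(G,w)=\Big(\frac1n\sum_{i}\delta_{w_i},\ \frac1m\sum_{a}\delta_{(\theta_a,h_a(w))}\Big)
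\]
on $\cX_d$ and $\Theta\times\R^d$. We give such pairs $(\pi,\nu)$ the bounded metric $\mathsf d=d_{\mathrm{TV}}+\dBL$. Matching equal indices and using Cauchy--Schwarz gives
\begin{equation}\label{eq:cont}
\mathsf d\big(S(G,w),S(G',w')\big)\le\frac{\dH(w,w')}n+\frac3{\sqrt m}\Big(\|G\|_{\op}\sqrt{\dH(w,w')/n}+\|G-G'\|_{\op}\Big).
\end{equation}

\begin{definition}[Accessible law]
A pair $(\pi,\nu)$ is \emph{inaccessible} if there are an open neighborhood $U$ of it and $c>0$ such that the profile of the output lies in $U$ with probability $o(1)$ for every stable algorithm, and with probability at most $e^{-cn}$ for large $n$ for every online algorithm. Otherwise it is \emph{accessible}.
\end{definition}

The four linear maps taking $(x,y)$ to $x$, $y$, $(x-y)/2$ and $(x+y)/2$ send $\cX_2$ into $\cX_1$. They act continuously on pairs $(\pi,\nu)$, and applying them to the output preserves both classes of algorithms. Hence \emph{the image of an accessible pair under each of these maps is accessible}.

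\subsection{Accessibility forces smoothness}

For a bounded Borel function $F$ on $\Theta\times\R^d$, define
\[
\Lambda_{\sigma,v}(F)=\sup_{\theta\in\Theta,\ \mu\in\R^d}\log\E\,e^{F(\theta,\mu+\sigma Zv)},
\qquad
\Delta(\sigma)=\frac{400\,\sigma^2\log(1/\sigma)}\alpha .
\]

\begin{proposition}[Smoothing inequality]\label{prop:smooth}
Let $(\pi,\nu)$ be accessible, and let $0<\sigma\le1/10$ satisfy $13\sigma^2\le\int|u|^2\,d\pi(u)$. Then there is $v\in\cV_d$ such that
\begin{equation}\label{eq:smooth}
\int F\,d\nu\le\Lambda_{\sigma,v}(F)+\Delta(\sigma)\qquad\text{for all bounded Borel }F.
\end{equation}
\end{proposition}

\begin{proof}
Write $\Delta=\Delta(\sigma)$, $\tau=6\sigma^2$ and $H=168\sigma^2\log(1/\sigma)$. For large $n$ we have $\Delta m\ge2Hn$. Suppose that for every $v\in\cV_d$ some $F_v$ violates \eqref{eq:smooth}. We show that $(\pi,\nu)$ is inaccessible.

\smallskip\noindent\emph{Step 1: reduction to continuous test functions.}
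After adding a constant, $F_v\ge0$. By Lusin's theorem there is a compact set $Q$ on which $F_v$ is continuous and for which $\int_QF_v\,d\nu>\Lambda_{\sigma,v}(F_v)+\Delta$. The function $F_v\ind_Q$ is upper semicontinuous, so it is a decreasing limit of continuous, compactly supported functions $F^j\ge0$. The maps $(\theta,\mu)\mapsto\E e^{F^j(\theta,\mu+\sigma Zv)}$ are continuous, tend to $1$ at infinity, and decrease to a limit that is at most $\exp\Lambda_{\sigma,v}(F_v)$. Their superlevel sets at any higher level are compact and nested, with empty intersection, so they are eventually empty. Thus $\limsup_j\Lambda_{\sigma,v}(F^j)\le\Lambda_{\sigma,v}(F_v)$, and $F^j$ violates \eqref{eq:smooth} for large $j$.

We may therefore take each $F_v$ bounded and continuous, and normalize it so that $\Lambda_{\sigma,v}(F_v)=0$. The set
\[
U=\Big\{(\pi',\nu'):\ \int|u|^2\,d\pi'>2\tau,\ \ \int F_v\,d\nu'>\Delta\text{ for all }v\in\cV_d\Big\}
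\]
is open and contains the ball of some radius $2\rho>0$ around $(\pi,\nu)$. We bound the probability that the profile of the output lies in the open ball of radius $\rho$.

\smallskip\noindent\emph{Step 2: a probability bound and a counting bound.}
Call a matrix \emph{admissible} if it equals $\sum_{v\in\cV_d}\lambda_vvv^\top$ with all $\lambda_v\ge0$. Fix the marks. Let $g_1,\dots,g_m$ be independent Gaussian vectors with arbitrary means and a common admissible covariance of trace at least $\tau$. Since $\sum_v|v|^2\le6$, some $\lambda_v$ is at least $\sigma^2$. For this $v$, each $g_a$ has the law of $\sigma Zv$ plus an independent vector, so $\E e^{F_v(\theta_a,g_a)}\le1$. By Markov's inequality,
\begin{equation}\label{eq:prob}
\P\Big[\frac1m\sum_aF_v(\theta_a,g_a)>\Delta\text{ for all }v\in\cV_d\Big]\le e^{-\Delta m}\le e^{-2Hn}.
\end{equation}

For a partition $\cP$ of $[n]$, let $\Pi_\cP$ be the orthogonal projection of $\R^n$ that averages over each cell. Set
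\[
\Sigma(w\mid\cP)=\frac1n\,w^\top(I-\Pi_\cP)w,\qquad\var(w\mid\cP)=\operatorname{tr}\Sigma(w\mid\cP).
\]
The matrix $w^\top w/n$ is admissible. So is $\Sigma(w\mid\cP)$, because it is a nonnegative combination of the matrices $(w_i-w_j)(w_i-w_j)^\top$. The number of vectors in $\Z^{dn}$ with $\ell_1$ norm at most $8\tau n$ is at most
\begin{equation}\label{eq:l1}
\tau^{-8\tau n}\Big(\sum_{j\in\Z}\tau^{|j|}\Big)^{2n}\le\exp\big(8\tau\log(1/\tau)n+6\tau n\big)\le e^{Hn}.
\end{equation}
Given $w$, define $\bar w$ on each cell to be an element of $\cX_d$ nearest to the mean of $w$ on that cell. Then $|w_i-\bar w_i|\le2|w_i-(\Pi_\cP w)_i|$. So $w-\bar w$ is an integer array whose $\ell_1$ norm is at most $\|w-\bar w\|_F^2\le4n\var(w\mid\cP)$. Hence
\begin{equation}\label{eq:count}
\#\{w\in\cX_d^n:\ \var(w\mid\cP)\le2\tau\}\le4^{|\cP|}e^{Hn}.
\end{equation}

\smallskip\noindent\emph{Step 3: online algorithms.}
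If $S(G,w)\in U$, then $\sum_i|w_i|^2>2\tau n$. For large $n$ there is then an index $t$ with $\sum_{i>t}|w_i|^2\in[\tau n,2\tau n]$. Fix $t$, and condition on the marks, the seed and the first $t$ columns. This determines $w_1,\dots,w_t$. By \eqref{eq:l1} there are at most $e^{Hn}$ completions with this range of weights. For each of them the fields are independent Gaussian vectors with covariance $\frac1n\sum_{i>t}w_iw_i^\top$. By \eqref{eq:prob} and a union bound, $\P[S(G,w)\in U]\le ne^{-Hn}$.

\smallskip\noindent\emph{Step 4: a stable algorithm yields a long path.}
Suppose that, along a subsequence, the profile of a stable algorithm lies in the ball of radius $\rho$ with probability at least $p_0>0$. Take the coupling of Definition~\ref{def:stable}. After mixing it with its image under the exchange of $(G,w)$ and $(G',w')$, we may assume that it is exchangeable. Let $D$ and $D'$ be the distances of the two profiles from $(\pi,\nu)$. By \eqref{eq:cont},
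\[
\int_\rho^{2\rho}\P[D<u\le D']\,du\le\E|D-D'|=o(1).
\]
Choose $u_n\in[\rho,2\rho]$ with $\P[D<u_n\le D']=o(1)$. Let $\Gamma$ be the set of states $(\btheta,G,w)$ with $D<u_n$. It has probability at least $p_0$, and its states have profiles in $U$. Let $\cR$ consist of the pairs of states in $\Gamma$ with $\|w-w'\|_F^2\le\tau n/9$. Under the coupling, $\cR$ has probability $\P[\Gamma]-o(1)$.

The coupling is the law of one step of a stationary reversible chain $(\btheta,G^t,w^t)_{t\ge0}$. In the coupling, $w$ is conditionally independent of $G'$ given $(\btheta,G)$. Consequently $G^{t+1}$ is obtained from $G^t$ as in \eqref{eq:noise}, with noise independent of the whole history up to time $t$.

Fix an even integer $k\ge3/H$ and put $T=kn$. Let $\mathcal E$ be the event that all of the first $T$ steps lie in $\cR$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:path}
\P[\mathcal E]\ge p_0(1-o(1))^{kn}=e^{-o(n)}.
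\end{equation}

\smallskip\noindent\emph{Step 5: long paths are exponentially unlikely.}
Given arrays $z^0,\dots,z^j\in\cX_d^n$ with $j<k$, let $\cP_j$ be the partition of $[n]$ according to their joint values. It has at most $4^k$ cells. We exclude two events.

The first is that there are $j<k$, times $t_0<\dots<t_j\le T$ and an array $z$ with
\[
S(G^{t_j+n},z)\in U\qquad\text{and}\qquad\var(z\mid\cP_j)\le2\tau,
\]
where $\cP_j$ is generated by $w^{t_0},\dots,w^{t_j}$. Fix the times and condition on the history up to $t_j$. For a fixed $z$, the fields at time $t_j+n$ are independent Gaussian vectors with covariance $(1-e^{-2})z^\top z/n$. Membership in $U$ requires this matrix to have trace at least $\tau$. By \eqref{eq:prob} and \eqref{eq:count}, the first event has probability at most $n^{O(1)}e^{-Hn}$.

The second is that there are times $t_0<\dots<t_k\le T$ and arrays $z^0,\dots,z^k$ with
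\begin{equation}\label{eq:ladder}
S(G^{t_j},z^j)\in U\qquad\text{and}\qquad\tau\le\var(z^j\mid\cP_{j-1})\le2\tau\qquad(1\le j\le k).
\end{equation}
Fix times and arrays obeying the variance conditions, and fix $j$. Condition on the marks and on the process $(G^t\Pi_{\cP_{j-1}})_{t\ge0}$. This determines $G^{t_i}z^i$ for all $i<j$, as well as $G^{t_j}\Pi_{\cP_{j-1}}z^j$. The matrix $G^{t_j}(I-\Pi_{\cP_{j-1}})z^j/\sqrt n$ is independent of these data, and its rows are independent with covariance $\Sigma(z^j\mid\cP_{j-1})$. Applying \eqref{eq:prob} for $j=k,k-1,\dots,1$ bounds the probability of \eqref{eq:ladder} by $e^{-2kHn}$. By \eqref{eq:count} there are $O(4^ne^{kHn})$ choices of arrays. So the second event has probability at most $n^{O(1)}4^ne^{-kHn}\le n^{O(1)}e^{-n}$.

Suppose that $\mathcal E$ occurs and the first event does not. Put $t_0=0$, and suppose that $t_0<\dots<t_j\le jn$ have been chosen, with $j<k$ and $z^i=w^{t_i}$. The quantity $\var(w^t\mid\cP_j)$ is $0$ at $t=t_j$ and exceeds $2\tau$ at $t=t_j+n$. Its square root changes by at most $\sqrt\tau/3$ in each step. Let $t_{j+1}$ be the first time after $t_j$ at which it is at least $\tau$. At that time it is at most $16\tau/9$. This constructs a solution of \eqref{eq:ladder}, so the second event occurs. Hence $\P[\mathcal E]\le e^{-\Omega(n)}$, which contradicts \eqref{eq:path}.
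\end{proof}

\subsection{Smoothness spreads mass}

The next lemma gives lower bounds on $\nu$, and the one after it gives upper bounds.

\begin{lemma}[Spreading]\label{lem:spread}
There is an absolute constant $c_0>0$ with the following property. Suppose that $\nu$ satisfies \eqref{eq:smooth} for some $\sigma$ and $v$. Let $E,E'\subseteq\Theta\times\R^d$ be Borel, and suppose that for every $(\theta,h)\in E$ the set
\[
\{u\in[-2\sigma,2\sigma]:\ (\theta,h+uv)\in E'\}
\]
has Lebesgue measure at least $\beta\sigma$. Then $\nu(E')\ge c_0\big(\beta\nu(E)\big)^{26/25}-\Delta(\sigma)$.
\end{lemma}

\begin{proof}
Put $p=26/25$ and $\Psi(\theta,h)=\frac1{4\sigma}\int_{-2\sigma}^{2\sigma}\ind_{E'}(\theta,h+uv)\,du$. Then $a:=\int\Psi\,d\nu\ge\beta\nu(E)/4$, and we may assume $a>0$. For a Borel set $I\subseteq\R$ and $|u|\le2$, H\"older's inequality gives
\[
\P[Z+u\in I]=\E\big[\ind_I(Z)e^{uZ-u^2/2}\big]\le C_1\P[Z\in I]^{1/p},\qquad C_1=e^{50}.
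\]
Fix $(\theta,\mu)$, let $\xi=(\theta,\mu+\sigma Zv)$, and let $b=\P[\xi\in E']$. Averaging over $u$ gives
\[
\E\Psi(\xi)\le C_1b^{1/p}\le\frac a4+C_1^p\Big(\frac4a\Big)^{p-1}b,
\]
where the second inequality follows by distinguishing whether $C_1b^{1/p}\le a/4$. Set $\lambda=(a/4)^{p-1}/(4C_1^p)\le1$ and $F=\lambda\Psi-\ind_{E'}$. Then $e^F\le1+2\lambda\Psi-\frac12\ind_{E'}$, so $\E e^{F(\xi)}\le1+\lambda a/2$. Now \eqref{eq:smooth} yields $\lambda a-\nu(E')\le\lambda a/2+\Delta(\sigma)$. Since $\lambda a/2$ is a constant multiple of $a^p$, the lemma follows.
\end{proof}

\begin{lemma}[Anticoncentration]\label{lem:anti}
Let $d=1$, and let $(\pi,\nu)$ be accessible with $\pi\ne\delta_0$. Fix $g>0$ and $J\ge1$. Suppose that every section $E_\theta$ of a Borel set $E\subseteq\Theta\times\R$ lies within distance $\zeta$ of a union of at most $J$ sets that are $g$-spaced. Then $\nu(E)=O\big(\zeta^{2/3}\log(1/\zeta)\big)$ as $\zeta\to0$, uniformly in $E$.
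\end{lemma}

\begin{proof}
Take $\sigma=\zeta^{1/3}$. For small $\zeta$, Proposition~\ref{prop:smooth} applies and $\sigma\le g$. A Gaussian density of variance $\sigma^2$ is unimodal, so its sum over a $g$-spaced set is at most $2/(\sigma\sqrt{2\pi})+1/g\le2/\sigma$. Hence $\P[\mu+\sigma Z\in E_\theta]\le4J\zeta/\sigma$ for all $\theta$ and $\mu$. This gives $\Lambda_{\sigma,1}(\ind_E)\le8J\zeta/\sigma$, and so $\nu(E)\le8J\zeta^{2/3}+\Delta(\zeta^{1/3})$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Many fields lie near a jump}

We first choose the constant in Theorem~\ref{thm:main}. Since $\frac{26}{25}<\frac98$ and $\frac{39}{20}<\frac{63}{32}<2$, we can fix $\omega_1=\omega_1(\eps)\in(0,1/2)$ so small that
\begin{equation}\label{eq:omega}
c_0(\eps\omega_1)^{26/25}\ge2\omega_1^{9/8},\qquad
c_0\omega^{39/20}-\omega^2\log(e/\omega)\ge\omega^{63/32}\quad\text{for }0<\omega\le\omega_1.
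\end{equation}
Take $C=400\,\omega_1^{-9/8}$. Put $\omega_0=1$, $\omega_{k+1}=\omega_k^{7/4}$ for $k\ge1$, and $\sigma_k=\delta\omega_k$. By \eqref{eq:hyp} and $\log(1/\delta)\ge1$,
\begin{equation}\label{eq:err}
\Delta(\sigma_k)\le\omega_1^{9/8}\,\omega_k^2\log(e/\omega_k)\qquad(k\ge0).
\end{equation}

Choose $g>0$ and a Borel set $\Theta_0$ with $\vartheta(\Theta_0)\ge1-2\eps$ such that the following holds for each $\theta\in\Theta_0$: the set $B_\theta$ is $g$-spaced, $\varphi(\theta,\cdot)$ changes sign at each of its points, and it comes within $\delta$ of every point of $[-L,L]$. Let $B^0_\theta=B_\theta\cap[-L-1,L+1]$. This set has at most $J=1+(2L+2)/g$ points.

\begin{lemma}\label{lem:near}
Let $d=1$, and let $(\pi,\nu)$ be accessible with $\pi(\{0\})=0$. Suppose that the $\Theta$-marginal of $\nu$ is $\vartheta$ and that $\int|s|\,d\nu(\theta,s)\le L_\alpha$. Then the sets
\[
E_k=\{(\theta,s):\ \theta\in\Theta_0,\ \dist(s,B^0_\theta)\le\sigma_k\}
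\]
satisfy $\nu(E_k)\ge\omega_k^{9/8}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\nu(|s|\le L)\ge4\eps/(1+4\eps)\ge3\eps$. Since $E_0\supseteq\Theta_0\times[-L,L]$, we have $\nu(E_0)\ge\eps$. From any point of $E_k$, the shifts $u\in[-2\sigma_k,2\sigma_k]$ that lead into $E_{k+1}$ have measure at least $\sigma_{k+1}$. Proposition~\ref{prop:smooth} and Lemma~\ref{lem:spread} therefore give
\[
\nu(E_{k+1})\ge c_0\Big(\frac{\omega_{k+1}}{\omega_k}\,\nu(E_k)\Big)^{26/25}-\Delta(\sigma_k).
\]
For $k=0$, the right side is at least $\omega_1^{9/8}$ by \eqref{eq:omega} and \eqref{eq:err}. For $k\ge1$, the induction hypothesis makes the expression in parentheses at least $\omega_k^{3/4+9/8}=\omega_k^{15/8}$. The right side is then at least
\[
c_0\omega_k^{39/20}-\omega_k^2\log(e/\omega_k)\ge\omega_k^{63/32}=\omega_{k+1}^{9/8}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

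Now let $d=2$, and write points of $\Theta\times\R^2$ as $(\theta,s,t)$. Define the open set of \emph{mismatches}
\[
\cM=\{(\theta,s,t):\ s,t\notin B_\theta,\ \varphi(\theta,s)\ne\varphi(\theta,t)\}.
\]
Let $\cK$ be the compact set of pairs $(\pi,\nu)$ with $\int|s|\,d\nu\le L_\alpha$ and $\int|t|\,d\nu\le L_\alpha$. Write $\nu_\Theta$ for the $\Theta$-marginal of $\nu$, and $\pi_{\ne}$ for the mass that $\pi$ gives to $\{(1,-1),(-1,1)\}$.

\begin{proposition}\label{prop:mismatch}
If $(\pi,\nu)\in\cK$ is accessible, $\nu_\Theta=\vartheta$ and $0<\pi_{\ne}<1$, then $\nu(\cM)>0$.
\end{proposition}

\begin{proof}
Let $k$ be large, and write $\sigma=\sigma_k$ and $\zeta=\sigma_{k+1}$. We assume $\zeta<g$.

\smallskip\noindent\emph{Step 1: removing coincidences.}
Let $X$ be the set of $(\theta,s,t)$ with $(\theta,s)\in E_k$ and
\begin{equation}\label{eq:generic}
t\notin B_\theta,\qquad\dist(s-t,\,B^0_\theta-B_\theta)\ge\zeta,\qquad\dist(s+t,\,B^0_\theta+B_\theta)\ge\zeta.
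\end{equation}
For $\theta\in\Theta_0$, each of the sets $B^0_\theta\pm B_\theta$ is a union of at most $J$ sets that are $g$-spaced. The images of $(\pi,\nu)$ under the maps $y$, $(x-y)/2$ and $(x+y)/2$ are accessible. None has first component $\delta_0$, because $0<\pi_{\ne}<1$. Apply Lemma~\ref{lem:anti} to these three images, with spacing $g/2$. It shows that the points with $\theta\in\Theta_0$ that violate \eqref{eq:generic} have mass $O(\zeta^{2/3}\log(1/\zeta))$. Lemma~\ref{lem:near}, applied to the image under $x$, now gives
\[
\nu(X)\ge\omega_k^{9/8}-O\big(\omega_k^{7/6}\log(1/\omega_k)\big)\ge\tfrac12\omega_k^{9/8}
\]
for large $k$. The same bound holds for the set defined with $s$ and $t$ exchanged.

\smallskip\noindent\emph{Step 2: crossing a jump.}
Let $v\in\cV_2$ be the direction given by Proposition~\ref{prop:smooth} for $(\pi,\nu)$ at scale $\sigma$. If $v=(0,1)$, exchange the roles of $s$ and $t$. We may thus assume $v=(1,j)$ with $j\in\{0,1,-1\}$.

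Take $(\theta,s,t)\in X$. Choose $b\in B^0_\theta$ with $|b-s|\le\sigma$, and put $u_0=b-s$. We claim that $t+ju\notin B_\theta$ whenever $|u-u_0|<\zeta$. For $j=0$ this is the first condition in \eqref{eq:generic}. For $j=\pm1$ and $b'\in B_\theta$, the other two conditions give
\[
|t+ju_0-b'|=|(b-jb')-(s-jt)|\ge\zeta,
\]
which proves the claim. So $\varphi(\theta,t+ju)$ is constant for $|u-u_0|<\zeta$. On the other hand, $\varphi(\theta,s+u)$ takes opposite constant values on $(u_0-\zeta,u_0)$ and $(u_0,u_0+\zeta)$. On one of these two intervals, both of which lie in $[-2\sigma,2\sigma]$, the point $(\theta,s+u,t+ju)$ belongs to $\cM$.

Apply Lemma~\ref{lem:spread} with $E=X$, $E'=\cM$ and $\beta=\zeta/\sigma=\omega_k^{3/4}$. By \eqref{eq:err},
\[
\nu(\cM)\ge2^{-26/25}c_0\,\omega_k^{39/20}-\omega_k^2\log(e/\omega_k),
\]
which is positive for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
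The function
\[
\Phi(\pi,\nu)=\nu(\cM)+\dBL(\nu_\Theta,\vartheta)+\dist\big(\pi_{\ne},[r,1-r]\big)
\]
is nonnegative, and it is lower semicontinuous because $\cM$ is open. Hence $\cC=\cK\cap\{\Phi=0\}$ is compact. By Proposition~\ref{prop:mismatch}, every point of $\cC$ is inaccessible. Cover $\cC$ by finitely many of the corresponding neighborhoods, and let $U$ be their union. The profile of the output lies in $U$ with probability $o(1)$ for a stable algorithm and $e^{-\Omega(n)}$ for an online algorithm.

Choose $\rho>0$ such that $U$ contains every point at distance less than $2\rho$ from $\cC$. The points of $\cK$ at distance at least $\rho$ from $\cC$ form a compact set. So for all small $\gamma>0$ we have $\Phi>2\gamma$ on this set. With probability $1-e^{-\Omega(n)}$, the bounds of Lemma~\ref{lem:gauss} hold and, by Sanov's theorem, the empirical law of the marks is within $\gamma$ of $\vartheta$. Work on this event.

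Let $(x,y)$ be $r$-separated with $\dH(f(x),f(y))\le\gamma m$. Its profile lies in $\cK$ and has $\Phi\le2\gamma$, so it is at distance less than $\rho$ from $\cC$. If $\gamma$ is small in terms of $\rho$ and $\alpha$, then \eqref{eq:cont} shows that every array within Hamming distance $\gamma n$ of $(x,y)$ has its profile in $U$. Thus success forces the profile of the output into $U$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Part (a) is Theorem~\ref{thm:main} with $\eps=1/12$. For (b), take $\delta=c\sqrt{\alpha/\log(2/\alpha)}$. For small $c=c(\eps)$ we have $\delta\le1/10$ and $\alpha\ge C\delta^2\log(1/\delta)$. Cover $[-L,L]$ by at most $3L/\delta\le(6/c)(2/\alpha)^2$ subintervals of length $\delta$. Each contains no threshold with probability at most $e^{-K\delta/(2\kappa)}\le(2/\alpha)^{-cC'/2}$. For large $C'$ a union bound gives \eqref{eq:hyp}.
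\end{proof}

\subsection{Finding collisions in a flat piece}

We solve a linear program and then round by discrepancy minimization, as Li, Schramm and Zhou \cite{LSZ25} do for inversion. The rounding uses the following result.

\begin{proposition}[\cite{LM15}]\label{prop:lm}
Let $v_1,\dots,v_m\in\R^k$ and $u\in[-1,1]^k$, let $\lambda\ge0$ satisfy $me^{-\lambda^2/16}\le k/16$, and let $\eta>0$ be small. A randomized algorithm running in time polynomial in $m,k,1/\eta$ finds, with probability at least $0.1$, a point $u'\in[-1,1]^k$ such that $|\langle u'-u,v_a\rangle|\le\lambda\|v_a\|_2$ for all $a$, and $|u'_i|\ge1-\eta$ for at least $k/2$ indices $i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Let $n_0=\lceil\eps n/4\rceil$. Set the first $2n_0$ coordinates of $x$ to $1$. Set $n_0$ of the same coordinates of $y$ to $1$ and the other $n_0$ to $-1$. Every completion is then $(\eps/4)$-separated. We show how to complete $x$; the procedure for $y$ is the same.

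Let $G_1$ consist of the remaining $n_1=n-2n_0$ columns. Let $b$ be the vector $\sqrt n\,(c_a)_{a\le m}$ minus the contribution of the fixed coordinates to $Gx$. With probability $1-o(1)$,
\[
\|b\|_2\le(1-\eps)\sqrt{2/\pi}\,n+2\sqrt{nm}.
\]
Gordon's inequality \cite{Gor85} gives $\E\min_{\|z\|_2=1}\|G_1^\top z\|_1\ge\sqrt{2/\pi}\,n_1-\sqrt{n_1m}$. The minimum is $\sqrt{n_1}$-Lipschitz in $G_1$, so with probability $1-o(1)$ it is at least $\sqrt{2/\pi}\,n_1-2\sqrt{nm}$. This exceeds $\|b\|_2$ because $\alpha\le\eps^2/200$. Since $z\mapsto\|G_1^\top z\|_1$ is the support function of $G_1[-1,1]^{n_1}$, the polytope $\{u\in[-1,1]^{n_1}:G_1u=b\}$ is nonempty. Compute a vertex of it. At most $m$ coordinates of the vertex are not $\pm1$; call these coordinates active.

By a chi-squared tail bound and a union bound, with probability $1-o(1)$ the restriction of every row of $G$ to every set of $k\ge1$ coordinates has squared norm $O(k\log(en/k))$. While $k\ge1$ coordinates are active, apply Proposition~\ref{prop:lm} to the restricted rows with $\lambda=4\sqrt{\log(16m/k)}$ and $\eta=n^{-2}$, repeating until it succeeds. Then deactivate the coordinates within $\eta$ of $\pm1$. Such a round changes each entry of $G_1u$ by
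\[
O\Big(\sqrt{k\log(en/k)\log(16m/k)}\Big)=O\Big((k/m)^{1/4}\sqrt{m\log(1/\alpha)}\Big).
\]
As $k$ at least halves in each round, the total change is $O(\sqrt{m\log(1/\alpha)})$. Rounding all coordinates to their signs at the end adds $o(1)$. Divide by $\sqrt n$ to conclude.
\end{proof}

\subsection{The reduction from LWE}

Let $\psi:\R/\Z\to\{\pm1\}$ equal $1$ on $[0,1/2)$ and $-1$ on $[1/2,1)$. Take $\ell=\lfloor\sqrt m\rfloor$ and a prime $q\in[n^3,2n^3]$.

\begin{lemma}\label{lem:code}
Let $R\in\Z_q^{m\times\ell}$ be uniform. Except with negligible probability, the following holds. For all distinct nonzero $u,u'\in\Z_q^\ell$ there is an index $a$ such that $(Ru)_a/q$ and $(Ru')_a/q$ have different values of $\psi$, and both are at distance more than $2/n$ from $\{0,1/2\}$ in $\R/\Z$.
\end{lemma}

\begin{proof}
We show that a given row works with probability at least $1/10$. This suffices, since $q^{2\ell}(9/10)^m$ is negligible. Both entries are uniform in $\Z_q$, so the distance condition fails with probability $O(1/n)$. If $u$ and $u'$ are linearly independent, the entries are independent and the signs differ with probability $1/2-o(1)$.

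Otherwise $u'=\lambda u$ with $\lambda\notin\{0,1\}$. Let $t$ be uniform in $\Z_q$, and put $\widehat\psi(j)=\E[\psi(t/q)e^{-2\pi ijt/q}]$. Then
\[
2\,\P\big[\psi(t/q)\ne\psi(\lambda t/q)\big]\ge\Big|\E\big[(\psi(t/q)-\psi(\lambda t/q))e^{-2\pi it/q}\big]\Big|=\big|\widehat\psi(1)-\widehat\psi(\lambda^{-1})\big|.
\]
Riemann sums give $\widehat\psi(\pm1)=\mp2i/\pi+o(1)$. For $j\notin\{0,\pm1\}$, Parseval's identity and $|\widehat\psi(j)|=|\widehat\psi(-j)|$ give $2|\widehat\psi(j)|^2\le1-8/\pi^2+o(1)$, so $|\widehat\psi(j)|\le0.31$ for large $n$. Whether or not $\lambda=-1$, the right side of the display is at least $0.3$. The signs thus differ with probability at least $0.15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lwe}]
Suppose that an efficient algorithm finds a collision with probability $p$.

\smallskip\noindent\emph{Step 1: passing to a uniform matrix.}
Let $s=1/(2\delta\sqrt n)\ge\frac12\log n$ and $Y=sG\bmod1$. Almost surely $f(x)=\psi(Yx)$ for all $x$, with $\psi$ applied entrywise. By Poisson summation, each entry of $Y$ has density $1+O(e^{-2\pi^2s^2})$ on $\R/\Z$. So $Y$ is at negligible total variation distance from uniform. Given $Y$, the entries of $sG$ are independent discrete Gaussians on the cosets $Y_{ai}+\Z$. They can be sampled efficiently with negligible error, by truncating to $[-ns,ns]$. We thus obtain an efficient algorithm that, given a uniform $Y$, finds $x\ne y$ with $\psi(Yx)=\psi(Yy)$ with probability $p-n^{-\omega(1)}$.

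\smallskip\noindent\emph{Step 2: passing to a lossy matrix.}
Write a uniform $Y$ as $(W+\Xi)/q$, where $W\in\Z_q^{m\times n}$ and $\Xi\in[0,1)^{m\times n}$ are independent and uniform. Replace $W$ by $RV+E$, where $R\in\Z_q^{m\times\ell}$ and $V\in\Z_q^{\ell\times n}$ are uniform and $E$ has i.i.d.\ entries with law $\chi$. Each column of $RV+E$ is an LWE instance with its own secret. Replacing the columns one at a time shows that the two laws of $W$ are indistinguishable. A collision can be checked efficiently, so one is still found with probability $p-n^{-\omega(1)}$.

\smallskip\noindent\emph{Step 3: extracting a short kernel vector.}
Except with negligible probability, all entries of $E$ have absolute value at most $n$ and the conclusion of Lemma~\ref{lem:code} holds. In that case, for every $x\in\{\pm1\}^n$, each entry of $Yx$ is within $(n^2+n)/q\le2/n$ of the corresponding entry of $R(Vx)/q$. If $Vx$ and $Vy$ were distinct and nonzero, the lemma would give $\psi(Yx)\ne\psi(Yy)$. So for a collision, one of $x$, $y$ and $(x-y)/2$ is a nonzero vector $z\in\{0,\pm1\}^n$ with $Vz=0$ in $\Z_q^\ell$. We can sample $R$, $E$ and $\Xi$ ourselves. Hence, given a uniform $V$, we efficiently find such a $z$ with some probability $p'\ge p-n^{-\omega(1)}$.

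\smallskip\noindent\emph{Step 4: distinguishing.}
Given a challenge $(V^\top,b)$, run this procedure on $V$. Accept if it returns such a $z$ and $\langle z,b\rangle$ is congruent modulo $q$ to an integer in $[-n^2,n^2]$. If $b=V^\top u+\xi$, then $\langle z,b\rangle=\langle z,\xi\rangle$, and we accept with probability $p'-n^{-\omega(1)}$. If $b$ is uniform, we accept with probability $p'(2n^2+1)/q\le p'/2$. By the LWE assumption $p'$ is negligible, and therefore so is $p$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Three questions remain. The first concerns the range of frequencies between Theorems~\ref{thm:main} and~\ref{thm:lwe}.

\begin{problem}
At constant $\alpha$, derive the hardness of finding extensive square wave collisions from a standard assumption for some $\delta\ge n^{-1/2+\Omega(1)}$, and ideally for constant $\delta$.
\end{problem}

Our reduction needs each weight to be nearly uniform modulo the period, which fails in this range. It also uses periodicity, so it does not apply to random thresholds.

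Next, the proof of Proposition~\ref{prop:mismatch} takes $n\to\infty$ before choosing the scale $\sigma$. It therefore says nothing about inputs at distance $o(n)$.

\begin{problem}
For constant $\delta$ and $\alpha$ as in Corollary~\ref{cor:models}(a), determine the polynomial degree needed to find a collision at a given Hamming distance $o(n)$.
\end{problem}

Finally, the constant in \eqref{eq:hyp} is large, so for $\alpha\le1$ our result requires many jumps. The case of two jumps is raised in \cite{BBM26} for polynomial-time algorithms, and we do not resolve it even for stable ones.

\begin{problem}
Are there $\alpha<1$ and $\kappa>0$ for which stable algorithms cannot find extensive collisions for the activation $\sign(\kappa-|h|)$?
\end{problem}

{\footnotesize
\begin{thebibliography}{AKPW13}

\bibitem[Ajt96]{Ajt96} M.~Ajtai. Generating hard instances of lattice problems. In \emph{STOC}, 1996.

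\bibitem[AKPW13]{AKPW13} J.~Alwen, S.~Krenn, K.~Pietrzak, and D.~Wichs. Learning with rounding, revisited: new reduction, properties and applications. In \emph{CRYPTO}, 2013.

\bibitem[BBM+25]{BBM25} M.~Benedetti, A.~Bogdanov, E.~M. Malatesta, M.~M\'ezard, G.~Perrupato, A.~Rosen, N.~I. Schwartzbach, and R.~Zecchina. Are neural networks collision resistant? arXiv:2509.20262, 2025.

\bibitem[BBM+26]{BBM26} M.~Benedetti, A.~Bogdanov, E.~M. Malatesta, M.~M\'ezard, G.~Perrupato, A.~Rosen, N.~I. Schwartzbach, and R.~Zecchina. Collision resistance of single-layer neural nets. arXiv:2606.03807, 2026.

\bibitem[BH21]{BH21} G.~Bresler and B.~Huang. The algorithmic phase transition of random $k$-SAT for low degree polynomials. In \emph{FOCS}, 2021.

\bibitem[BPR12]{BPR12} A.~Banerjee, C.~Peikert, and A.~Rosen. Pseudorandom functions and lattices. In \emph{EUROCRYPT}, 2012.

\bibitem[BRVV25]{BRVV25} A.~Bogdanov, A.~Rosen, N.~Vafa, and V.~Vaikuntanathan. Adaptive robustness of hypergrid Johnson--Lindenstrauss. arXiv:2504.09331, 2025.

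\bibitem[EMS22]{EMS22} A.~El~Alaoui, A.~Montanari, and M.~Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. In \emph{FOCS}, 2022.

\bibitem[GD88]{GD88} E.~Gardner and B.~Derrida. Optimal storage properties of neural network models. \emph{J. Phys. A}, 21, 1988.

\bibitem[GHLS26]{GHLS26} S.~Gong, B.~Huang, S.~Li, and M.~Sellke. Stable algorithms cannot reliably find isolated perceptron solutions. arXiv:2604.00328, 2026.

\bibitem[GJW24]{GJW24} D.~Gamarnik, A.~Jagannath, and A.~S. Wein. Hardness of random optimization problems for Boolean circuits, low-degree polynomials, and Langevin dynamics. \emph{SIAM J. Comput.}, 53, 2024.

\bibitem[GKPV10]{GKPV10} S.~Goldwasser, Y.~T. Kalai, C.~Peikert, and V.~Vaikuntanathan. Robustness of the learning with errors assumption. In \emph{ICS}, 2010.

\bibitem[GKPX22]{GKPX22} D.~Gamarnik, E.~C. K{\i}z{\i}lda\u{g}, W.~Perkins, and C.~Xu. Algorithms and barriers in the symmetric binary perceptron model. In \emph{FOCS}, 2022.

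\bibitem[Gor85]{Gor85} Y.~Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.}, 50, 1985.

\bibitem[GS17]{GS17} D.~Gamarnik and M.~Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.}, 45, 2017.

\bibitem[HS25]{HS25} B.~Huang and M.~Sellke. Strong low degree hardness for stable local optima in spin glasses. arXiv:2501.06427, 2025.

\bibitem[HSS26]{HSS26} B.~Huang, M.~Sellke, and N.~Sun. Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416, 2026.

\bibitem[KM89]{KM89} W.~Krauth and M.~M\'ezard. Storage capacity of memory networks with binary couplings. \emph{J. Physique}, 50, 1989.

\bibitem[LM15]{LM15} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44, 2015.

\bibitem[LSZ25]{LSZ25} S.~Li, T.~Schramm, and K.~Zhou. Discrepancy algorithms for the binary perceptron. In \emph{STOC}, 2025.

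\bibitem[Reg09]{Reg09} O.~Regev. On lattices, learning with errors, random linear codes, and cryptography. \emph{J. ACM}, 56, 2009.

\bibitem[VV25]{VV25} N.~Vafa and V.~Vaikuntanathan. Symmetric perceptrons, number partitioning and lattices. In \emph{STOC}, 2025.

\bibitem[Wei22]{Wei22} A.~S. Wein. Optimal low-degree hardness of maximum independent set. \emph{Math. Stat. Learn.}, 4, 2022.

\end{thebibliography}
}
\end{document}
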